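\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}[1]{{\bf #1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\CS}{C_{\rm S}}
\newcommand{\CH}{C_{\rm H}}
\newcommand{\CNH}{C_{\rm NH}}
\newcommand{\CMI}{C_{\rm MI}}
\DeclareMathOperator{\tr}{tr}

\title[Commuting dilations and the Nagaoka--Hayashi bound]{Commuting dilations, nearly orthogonal vectors\\[1mm] and the Nagaoka--Hayashi bound}
\author{Claude}
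\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The least mean square error with which $n$ parameters of a quantum state can be estimated, one copy at a time, is the value of an optimization problem over commuting dilations. The Nagaoka--Hayashi bound is the standard semidefinite relaxation of this problem. It is known not to be exact, and it is never too small by more than a factor of $n$. This article determines its worst case up to logarithms: the bound can be too small by a factor of order $n/\log^3 n$. In the examples it stays out of reach even for collective measurements on order $n/\log^3 n$ copies.

It is also shown that random models in dimension $d$ have a gap of order at least $\sqrt d$. As applications, we find all possible pairs of growth exponents for the ratios of the Nagaoka--Hayashi bound and the attainable error to the Holevo bound, and we show that the first moment relaxation of the minimal matrix convex set over the cube has dilation constant $n^{1/2-o(1)}$.
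\end{abstract}

\maketitle

\section{Introduction}

Lower bounds of Cram\'er--Rao type are the basic tool of quantum estimation theory and quantum metrology \cite{Hel76,Hol82}. For one parameter, Helstrom's bound is attained by measuring a single observable. For several parameters the optimal observables need not commute, and one must dilate them to commuting ones at the price of extra variance. If arbitrarily many copies of the state can be measured jointly, the asymptotic price is given by the Holevo bound \cite{Hol82,YFG13}. If the copies are measured individually, as they are in most experiments, the optimal error is much harder to find.

The usual substitute for it is a bound introduced by Nagaoka \cite{Nag91} for two parameters and extended by Hayashi \cite{Hay99} to any number of observables. Conlon, Suzuki, Lam and Assad \cite{CSLA21} cast it as a semidefinite program for parameter estimation. It has since served as a benchmark in experiments \cite{Con23} and as a proxy for the single-copy error in studies of the advantage of collective measurements \cite{Das25}. The bound is attained for pure states \cite{Mat02} and for qubits \cite{Nag91,Hay97,GM00}.

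Hayashi and Ouyang \cite{HO23} expressed the optimal error as a conic program over a cone of separable operators, identified the Nagaoka--Hayashi bound as a relaxation of that program, and gave numerical examples in which the two differ. This leaves the question of how far apart they can be. In particular, is the Nagaoka--Hayashi bound always correct up to a universal constant? We know of no earlier lower bound for the ratio that grows with the number of parameters or with the dimension.

In this article the question is answered. The ratio is unbounded, and for $n$ parameters its supremum lies between a constant multiple of $n/\log^3 n$ and $n$ (Theorem \ref{thm:gap}). The upper bound $n$ is already valid for Helstrom's bound, which ignores noncommutativity altogether. In the worst case, then, the semidefinite program improves on Helstrom's guarantee by at most a power of $\log n$. The exact power of the logarithm is not determined here.

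The subsections below contain the definitions and precise statements.

\subsection{Notation}
Let $\bS_d^n$ denote the set of $n$-tuples $X=(X_1,\dots,X_n)$ of self-adjoint complex $d\times d$ matrices. For $A\in\bS_d^n$ and $a\in\R^n$, put $A(a)=\sum a_jA_j$. A \df{symmetry} is a self-adjoint unitary matrix. The normalized trace on matrices of any size is $\tau$, and
\[
 \|T\|_p=\tau(|T|^p)^{1/p}.
\]
The operator norm is $\|T\|$ and the Euclidean norm of a vector is $|a|$. A tuple $A$ is \df{orthonormal} if $\tau(A_j)=0$ and $\tau(A_jA_k)=\delta_{jk}$ for all $j,k$. Logarithms are natural. The letter $K$ stands for a positive absolute constant that may change from one statement to the next.

\subsection{Models and Cram\'er--Rao type bounds}
A \df{model} with $n$ parameters in dimension $d$ is a pair $\cM=(\rho,D)$, where $\rho$ is a positive definite $d\times d$ matrix of trace one and $D\in\bS_d^n$ is a linearly independent tuple of traceless matrices. It records the value and the partial derivatives at $\theta=0$ of a family of states $\rho_\theta$. The model $\cM^{\otimes t}$ is obtained in the same way from the family $\rho_\theta^{\otimes t}$.

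A tuple $X\in\bS_d^n$ is \df{unbiased} for $\cM$ if
\begin{equation}\label{eq:unbiased}
 \tr(\rho X_k)=0,\qquad \tr(D_jX_k)=\delta_{jk}\qquad(1\le j,k\le n).
\end{equation}
A (locally unbiased) \df{estimator} is a measure $\Pi$ on $\R^n$ with values in the positive semidefinite $d\times d$ matrices, with total mass $I$ and finite second moments, whose first moments $X_j=\int z_j\,\Pi(dz)$ form an unbiased tuple. The least attainable error, also called the \df{most informative bound}, is
\[
 \CMI(\cM)=\inf_\Pi\int|z|^2\tr\big(\rho\,\Pi(dz)\big).
\]
A cost given by a positive definite weight matrix reduces to this one by a linear change of parameters.

A \df{moment lift} of $X\in\bS_d^n$ is an $n\times n$ block matrix $L=(L_{jk})$ with $d\times d$ blocks such that
\begin{equation}\label{eq:lift}
 L_{jk}=L_{kj}=L_{jk}^*\qquad\text{and}\qquad \big(L_{jk}-X_jX_k\big)_{j,k=1}^n\succeq0.
\end{equation}
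The \df{Nagaoka--Hayashi bound} is
\[
 \CNH(\cM)=\inf\Big\{\sum_j\tr(\rho L_{jj}):\ X\text{ is unbiased and }L\text{ is a moment lift of }X\Big\}.
\]
Finally, let $Z(X)$ be the scalar matrix $(\tr\rho X_jX_k)_{j,k}$. The \df{Helstrom bound} and the \df{Holevo bound} are the following minima over unbiased tuples:
\[
 \CS(\cM)=\min_X\tr Z(X),\qquad
 \CH(\cM)=\min_X\big(\tr Z(X)+\tr|\operatorname{Im}Z(X)|\big).
\]
The four quantities are ordered as $\CS\le\CH\le\CNH\le\CMI$, see \cite{CSLA21}. The main result concerns the last of these inequalities.

\begin{theorem}\label{thm:gap}
There is an absolute constant $K$ such that, for every $n\ge2$,
\[
 \frac{n}{K\log^3n}\ \le\ \sup_{\cM}\frac{\CMI(\cM)}{\CNH(\cM)}\ \le\ n,
\]
where the supremum is over all models with $n$ parameters.
\end{theorem}

The examples are linear families through the maximally mixed state. A linearly independent traceless tuple $A\in\bS_d^n$ determines the \df{tracial model} $\cM_A$ of the family
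\[
 \rho_\theta=\tfrac1d\big(I+A(\theta)\big).
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that, for every $n\ge2$, there is an orthonormal $n$-tuple $A$ of symmetries, of size at most $\exp(Kn^3)$, with the following properties.
\begin{enumerate}[\rm(1)]
\item\label{it:H} $\CS(\cM_A)=\CH(\cM_A)=n$;
\item\label{it:NH} $\CNH(\cM_A)\le Kn\log n$;
\item\label{it:MI} for every positive integer $t$,
\[
 t\,\CMI(\cM_A^{\otimes t})\ge\frac{n^2}{Kt\log^2n}.
\]
\end{enumerate}
\end{theorem}

The left side in item \eqref{it:MI} is the error, normalized per copy, of the best collective measurement on $t$ copies. So to reach the Nagaoka--Hayashi bound of $\cM_A$, which is a bound for one copy, one has to measure at least $n/(K^2\log^3n)$ copies jointly.

The construction plays two invariants of a graph against each other. Join $j$ and $k$ when $A_j$ and $A_k$ are required to commute. The Lov\'asz number of this graph controls the cost of a moment lift. If the remaining pairs satisfy no short relations, then the clique number limits the information that any measurement can extract. We use a graph for which both invariants are polylogarithmic in $n$. Theorems \ref{thm:gap} and \ref{thm:main} are proved in Section \ref{sec:proof}.

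\subsection{Small dimension and intermediate growth}
The matrices in Theorem \ref{thm:main} are large. A gap that is polynomial in the dimension also occurs, and it needs no special structure.

\begin{theorem}\label{thm:random}
Let $G_1,\dots,G_n$ be independent $n\times n$ matrices whose entries are independent centered circular complex Gaussians with $\E|g|^2=1/n$, and let
\[
 A_j=\begin{pmatrix}0&G_j\\G_j^*&0\end{pmatrix}.
\]
There is an absolute constant $K$ such that, with probability tending to $1$ as $n\to\infty$, the model $\cM_A$, of dimension $d=2n$, satisfies
\[
 \CMI(\cM_A)\ge\frac{\sqrt d}{K}\,\CNH(\cM_A).
\]
\end{theorem}

We do not know whether $\sqrt d$ is the largest possible order in dimension $d$. In terms of the number of parameters the picture is complete on the polynomial scale: the inequalities $\CH\le\CNH\le\CMI\le n\,\CH$ are the only constraints.

\begin{cor}\label{cor:exponents}
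Let $\alpha,\beta\in\R$. There is a sequence of models, with number of parameters $n\to\infty$, along which
\[
 \frac{\CNH}{\CH}=n^{\alpha+o(1)}\qquad\text{and}\qquad\frac{\CMI}{\CH}=n^{\beta+o(1)}
\]
if and only if $0\le\alpha\le\beta\le1$.
\end{cor}

\subsection{Reader's Guide}
Section \ref{sec:dilations} gives a criterion for cheap moment lifts (Lemma \ref{lem:schur}) and an obstruction to cheap commuting dilations (Lemma \ref{lem:lower}). The graph is built in Section \ref{sec:vectors} and the symmetries in Section \ref{sec:coxeter}. Section \ref{sec:proof} assembles these pieces. Section \ref{sec:random} treats random models and depends only on Section \ref{sec:dilations}. Section \ref{sec:apps} contains the proof of Corollary \ref{cor:exponents} and a consequence for matrix convex sets over the cube.

\section{Moment Lifts and Commuting Dilations}\label{sec:dilations}

A \df{commuting dilation} of $X\in\bS_d^n$ is a tuple $T$ of commuting self-adjoint operators on a Hilbert space, together with an isometry $V$ from $\C^d$ into that space, such that $X_j=V^*T_jV$. Compressing the joint spectral measure of $T$ gives a measure $\Pi$ with first moments $X$. By Naimark's theorem every compactly supported $\Pi$ arises in this way. A moment lift keeps only the constraints that commutativity imposes in degree two. In this section we give the two estimates used to tell these notions apart.

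We start with the well-known inequalities behind the upper bound in Theorem \ref{thm:gap}.

\begin{prop}\label{prop:chain}
Every model with $n$ parameters satisfies
\[
 \CS\le\CNH\le\CMI\le n\,\CS .
\]
\end{prop}

\begin{proof}
The first inequality follows from $L_{jj}\succeq X_j^2$.

If $\Pi$ is an estimator with first moments $X$, let $L_{jk}=\int z_jz_k\,\Pi(dz)$. The block matrix of all moments $\int z_jz_k\,\Pi(dz)$ with $0\le j,k\le n$ and $z_0=1$ is positive semidefinite. Taking a Schur complement shows that $L$ is a moment lift of $X$. This gives the second inequality.

For the third, let $X$ be unbiased. Choose $j$ uniformly at random, measure $X_j$, and on the outcome $\lambda$ report $n\lambda$ times the $j$-th basis vector. This estimator has first moments $X$ and error $n\sum_j\tr(\rho X_j^2)$.
\end{proof}

For a tracial model, \eqref{eq:unbiased} reads $\tau(X_k)=0$ and $\tau(A_jX_k)=\delta_{jk}$. The matrix $Z(X)$ is then real, so $\CH=\CS$. If $A$ is orthonormal, then $A$ is itself unbiased, and $\tau(X_j^2)\ge1$ for every unbiased $X$ by the Cauchy--Schwarz inequality. Hence
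\begin{equation}\label{eq:holevo}
 \CS(\cM_A)=\CH(\cM_A)=n\qquad\text{for orthonormal }A\in\bS_d^n.
\end{equation}

\subsection{Lifts from commutation relations}
Let $J$ denote the $n\times n$ matrix with all entries equal to $1$.

\begin{lemma}\label{lem:schur}
Suppose $A\in\bS_d^n$ is orthonormal and $M$ is a real symmetric $n\times n$ matrix such that $M\succeq J$ and $M_{jk}=0$ whenever $A_jA_k\ne A_kA_j$. Then $L_{jk}=M_{jk}A_jA_k$ defines a moment lift of $A$, and
\[
 \CNH(\cM_A)\le\tr M.
\]
\end{lemma}

\begin{proof}
For each pair $j,k$, either $M_{jk}=0$ or $A_j$ and $A_k$ commute. In both cases $L_{jk}=L_{kj}=L_{jk}^*$. Write $M_{jk}-1=\langle y_j,y_k\rangle$ with real column vectors $y_j$. Then
\[
 L_{jk}-A_jA_k=(y_j\otimes A_j)^*(y_k\otimes A_k),
\]
so \eqref{eq:lift} holds. Finally, $A$ is unbiased and $\tau(L_{jj})=M_{jj}$.
\end{proof}

\begin{remark}
The least possible value of $\max_jM_{jj}$ in Lemma \ref{lem:schur} is the Lov\'asz number \cite{Lov79} of the commutation graph of $A$. For symmetries that pairwise commute or anticommute, the Lov\'asz number of the complementary graph was used by Hastings and O'Donnell \cite{HOD22} to bound $\|A(a)\|$.
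\end{remark}

\subsection{An obstruction to commuting dilations}
Observables all of whose unit linear combinations have small norm are hard to measure together. This principle underlies known lower bounds for learning without quantum memory, e.g.\ in \cite{CCHL21}. We need a version in which a high moment replaces the norm.

Recall that the unit sphere of $\R^n$ contains a $\frac12$-net $\cN$ with at most $5^n$ points. For every unit vector $u$ some $a\in\cN$ has $\langle a,u\rangle\ge\frac12$. Therefore
\begin{equation}\label{eq:net}
 z\in2|z|\operatorname{conv}\cN\qquad\text{for all }z\in\R^n.
\end{equation}

\begin{lemma}\label{lem:lower}
Let $\cM_A$ be a tracial model with $n$ parameters. If $\|A(a)\|_{2n}\le b$ for every unit vector $a\in\R^n$, then
\[
 \CMI(\cM_A)\ge\frac{n^2}{20\,b^2}.
\]
\end{lemma}

\begin{proof}
Put
\[
 S=\Big(\sum_{a\in\cN}A(a)^{2n}\Big)^{1/2n}.
\]
Since $x\mapsto x^{1/2n}$ is operator monotone, $A(a)\preceq|A(a)|\preceq S$ for $a\in\cN$. By \eqref{eq:net}, $A(z)\preceq2|z|S$ for all $z\in\R^n$. Moreover,
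\[
 \tau(S^2)\le\tau(S^{2n})^{1/n}\le(5^nb^{2n})^{1/n}=5b^2.
\]

Let $\Pi$ be an estimator and let $\mu$ be the probability measure $\tau\circ\Pi$. Write $\Pi(dz)=P(z)\,\mu(dz)$ with $P(z)\succeq0$ and $\tau(P(z))=1$. The error of $\Pi$ is $v=\int|z|^2\,d\mu$. Unbiasedness gives
\[
 n=\sum_j\tau(A_jX_j)=\int\tau\big(A(z)P(z)\big)\,d\mu\le2\int|z|\,\tau\big(SP(z)\big)\,d\mu.
\]
Now $\tau(SP(z))^2\le\tau(S^2P(z))$, and $\int P\,d\mu=I$. By the Cauchy--Schwarz inequality, $n^2\le4v\,\tau(S^2)\le20\,b^2v$.
\end{proof}

\section{Nearly Orthogonal Vectors}\label{sec:vectors}

This section produces the matrix $M$ for Lemma \ref{lem:schur}. It must have a small diagonal, and every moderately large principal submatrix must have a zero entry.

\begin{prop}\label{prop:vectors}
There is an absolute constant $K$ such that, for every $n\ge2$, there are vectors $y_1,\dots,y_n$ in a real Euclidean space such that
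\begin{enumerate}[\rm(i)]
\item $|y_j|^2\le K\log n$ for each $j$;
\item every set of more than $K\log^2n$ indices contains $j\ne k$ with $\langle y_j,y_k\rangle=-1$.
\end{enumerate}
\end{prop}

The vectors $1\oplus y_j$ are thus nearly orthogonal in the sense of Alon and Szegedy \cite{AS99}. Random sampling was used to construct such families there, and by Feige \cite{Fei97} to separate the Lov\'asz number from the independence number by a factor $n/2^{O(\sqrt{\log n})}$. To lose only powers of $\log n$ we combine two known techniques. The first is a hypercontractive estimate for exact orthogonality, in the spirit of Klartag and Regev \cite{KR11}. The second is the container argument of Kleitman and Winston \cite{KW82}.

\subsection{A graph on the discrete cube}
Let $N$ be a positive multiple of $4$ and put $s=4\lceil\sqrt N/4\rceil$. Let
\[
 V=\{x\in\{-1,1\}^N:\ x_1x_2\cdots x_N=1\},
\]
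and let $H_N$ be the graph on $V$ in which $x$ and $y$ are adjacent if $\langle x,y\rangle=-s$. Two points of $V$ differ in an even number of coordinates, so $\langle x,y\rangle\in4\Z$.

\begin{lemma}\label{lem:dense}
There are absolute constants $\gamma>0$ and $N_0$ with the following property. If $N\ge N_0$ and $U\subseteq V$ has at least $e^{-\gamma\sqrt N}2^N$ elements, then two independent uniform points of $U$ are adjacent in $H_N$ with probability at least $1/(2\sqrt N)$.
\end{lemma}

\begin{proof}
Write $|U|=e^{-h}2^N$ and let $f=e^h\mathbf 1_U$. For $B\subseteq\{1,\dots,N\}$, the Fourier--Walsh coefficient $\hat f(B)$ is the mean over $U$ of $\prod_{i\in B}x_i$. In particular $\hat f(\varnothing)=1$. Bonami's inequality \cite{Bon70} says that, for every real function $f$ on $\{-1,1\}^N$ and $0\le u\le1$,
\[
 \sum_Bu^{|B|}\hat f(B)^2\le\big(\E|f|^{1+u}\big)^{2/(1+u)},
\]
the mean being taken over the whole cube. For our $f$ the right side equals $e^{2hu/(1+u)}\le e^{2hu}$.

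Let $x,y$ be independent uniform points of $U$ and put $\varphi(\theta)=\E\,e^{\mathrm i\theta\langle x,y\rangle}$. Expanding $\prod_i(\cos\theta+\mathrm i\,x_iy_i\sin\theta)$ gives, for $|\theta|\le\pi/4$,
\[
 \varphi(\theta)=\cos^N\theta\,\sum_B(\mathrm i\tan\theta)^{|B|}\hat f(B)^2.
\]
In this range $|\tan\theta|\le\min\{1,2|\theta|\}$ and $0<\cos\theta\le e^{-\theta^2/2}$. Since $h\le\gamma\sqrt N$, it follows that
\begin{equation}\label{eq:char}
 |\varphi(\theta)-\cos^N\theta|\le e^{-N\theta^2/2}\big(e^{4\gamma\sqrt N|\theta|}-1\big).
\end{equation}

Because $\langle x,y\rangle+s\in4\Z$, the probability that $x$ and $y$ are adjacent is
\[
 P=\frac2\pi\int_{-\pi/4}^{\pi/4}\varphi(\theta)e^{\mathrm is\theta}\,d\theta.
\]
Substituting $\theta=z/\sqrt N$ and using \eqref{eq:char},
\[
 \sqrt N\,P\ge\frac2\pi\int_{|z|\le\pi\sqrt N/4}\cos^N\!\Big(\frac z{\sqrt N}\Big)\cos\Big(\frac{sz}{\sqrt N}\Big)dz-\frac2\pi\int_\R e^{-z^2/2}\big(e^{4\gamma|z|}-1\big)\,dz.
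\]
Neither term depends on $U$. By dominated convergence the first tends, as $N\to\infty$, to
\[
 \frac2\pi\int_\R e^{-z^2/2}\cos z\,dz=\sqrt{\frac8{\pi e}}>\frac34,
\]
and the second tends to $0$ with $\gamma$. Choose $N_0$ so that the first is at least $\frac34$, and $\gamma$ so that the second is at most $\frac14$.
\end{proof}

\subsection{Independent sets in a random sample}

\begin{lemma}\label{lem:sample}
Let $n\ge5$, let $0<\delta<1$, and put $t=1+\lfloor2\delta^{-1}\log n\rfloor$. Let $H$ be a graph on a finite set $V$ with $|V|\ge tn^2$. Suppose every $U\subseteq V$ with $|U|\ge|V|/n^2$ contains a vertex with at least $\delta|U|$ neighbors in $U$. Then there are $x_1,\dots,x_n\in V$, not necessarily distinct, such that every set of $3t$ indices contains $j,k$ with $x_j$ adjacent to $x_k$.
\end{lemma}

\begin{proof}
Fix an ordering of $V$. Given an independent set $F\subseteq V$, run the following procedure, starting from $U=V$ and $T=\varnothing$. As long as $|U|\ge|V|/n^2$, let $v$ be the first vertex of maximal degree in the graph induced on $U$. If $v\in F$, add $v$ to $T$ and delete $v$ and its neighbors from $U$. If $v\notin F$, delete only $v$.

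At the end, $T\subseteq F\subseteq T\cup U$. Each addition to $T$ shrinks $U$ by a factor $1-\delta$ or better, so $|T|\le t$. Running the procedure on $T$ in place of $F$ produces the same steps. Hence the final set $T\cup U$ depends only on $T$. Denote it by $Q(T)$, and note that
\[
 |Q(T)|\le t+|V|/n^2\le2|V|/n^2.
\]
Put $Q(T)=\varnothing$ for sets $T$ that do not arise from the procedure.

Choose $x_1,\dots,x_n$ independently and uniformly from $V$. Suppose some set of $3t$ indices contains no adjacent pair. Applying the procedure to the corresponding vertices gives disjoint sets of indices $I_0$ and $I_1$, with $|I_0|\le t$ and $|I_1|=2t$, such that
\[
 x_k\in Q(\{x_j:j\in I_0\})\qquad\text{for all }k\in I_1.
\]
For fixed $I_0,I_1$ this event has probability at most $(2/n^2)^{2t}$, as one sees by conditioning on $(x_j)_{j\in I_0}$. There are at most $(n+1)^tn^{2t}$ choices of $I_0,I_1$. The total probability is therefore at most $\big(4(n+1)/n^2\big)^t<1$.
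\end{proof}

\subsection{Proof of Proposition \ref{prop:vectors}}
For $n$ below any fixed bound, take $y_j=0$ and enlarge $K$ so that (ii) is vacuous. So assume $n$ is large. Let $N$ be the least multiple of $4$ with $\gamma\sqrt N\ge\log(2n^2)$. Then $N$ is of order $\log^2n$, and $N\ge N_0$.

Since $|V|=2^{N-1}$, a set $U\subseteq V$ with $|U|\ge|V|/n^2$ satisfies the hypothesis of Lemma \ref{lem:dense}. It therefore has a vertex with at least $\delta|U|$ neighbors in $U$, where $\delta=1/(2\sqrt N)$. The corresponding $t$ in Lemma \ref{lem:sample} is of order $\log^2n$, and $|V|\ge tn^2$ for large $n$. Let $x_1,\dots,x_n$ be the vertices of $H_N$ given by that lemma, and set $y_j=x_j/\sqrt s$. Then $|y_j|^2=N/s\le\sqrt N$, and $\langle y_j,y_k\rangle=-1$ exactly when $x_j$ and $x_k$ are adjacent.\qed

\section{Symmetries with Prescribed Commutation Relations}\label{sec:coxeter}

Next we realize a graph by symmetries that commute along its edges and satisfy the hypothesis of Lemma \ref{lem:lower}.

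\begin{prop}\label{prop:symmetries}
Let $\Gamma$ be a graph on $\{1,\dots,n\}$ with clique number $\omega$, and let $r$ be a positive integer. There is an orthonormal $n$-tuple $A$ of symmetries, of size at most $(9^r+2)^{n^2}$, such that
\begin{enumerate}[\rm(i)]
\item $A_jA_k=A_kA_j$ whenever $j$ and $k$ are adjacent in $\Gamma$;
\item for all self-adjoint matrices $c_1,\dots,c_n$ of a common size,
\[
 \Big\|\sum_jA_j\otimes c_j\Big\|_{2r}\le2\sqrt\omega\,\Big\|\sum_jc_j^2\Big\|^{1/2}.
\]
\end{enumerate}
\end{prop}

\subsection{Right-angled Coxeter groups}
Let $W$ be the group with generators $s_1,\dots,s_n$ and relations $s_j^2=1$ for all $j$ and $s_js_k=s_ks_j$ for adjacent $j,k$. Let $\ell$ be its word length. We use two standard facts.

First, the geometric representation of $W$ is faithful \cite[\S\S5.3--5.4]{Hum90}. In the present case it acts on $\Z^n$ by
\begin{equation}\label{eq:tits}
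 \sigma(s_j)e_k=\begin{cases}-e_j&\text{if }k=j,\\ e_k&\text{if $k$ is adjacent to $j$},\\ e_k+2e_j&\text{otherwise.}\end{cases}
\end{equation}
In particular, distinct nonadjacent $j,k$ give an infinite dihedral subgroup $\langle s_j,s_k\rangle$.

Second, if $W'$ is generated by some of the $s_j$, then every coset $W'w$ contains an element $w_0$ with $\ell(uw_0)=\ell(u)+\ell(w_0)$ for all $u\in W'$, and on $W'$ the function $\ell$ is the word length of $W'$ \cite[\S2.4]{BB05}. No element of the infinite dihedral group is shortened on the left by both generators. Consequently, for each $w\in W$,
\begin{equation}\label{eq:descent}
 \{j:\ \ell(s_jw)<\ell(w)\}\quad\text{is a clique of }\Gamma.
\end{equation}

The following lemma is a Khintchine inequality of a known kind, see \cite{CKL21,CM24} for graph products. The case we need has a short proof. Let $\lambda$ be the left regular representation of $W$ on $\ell^2(W)$.

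\begin{lemma}\label{lem:khintchine}
For self-adjoint matrices $c_1,\dots,c_n$ of a common size,
\[
 \Big\|\sum_j\lambda(s_j)\otimes c_j\Big\|\le2\sqrt\omega\,\Big\|\sum_jc_j^2\Big\|^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $P_j$ be the projection onto the closed span of the basis vectors $\delta_w$ with $\ell(s_jw)<\ell(w)$. Since $\ell(s_jw)=\ell(w)\pm1$, we have $\lambda(s_j)P_j=(I-P_j)\lambda(s_j)$. Thus $R_j=P_j\lambda(s_j)$ satisfies
\[
 \lambda(s_j)=R_j+R_j^*,\qquad R_jR_j^*=P_j.
\]
By \eqref{eq:descent}, $\sum_jP_j\preceq\omega I$. The operator $\sum_jR_j\otimes c_j$ is the product of the row $(R_j\otimes I)_j$ and the column $(I\otimes c_j)_j$. Its norm is therefore at most $\sqrt\omega\,\|\sum c_j^2\|^{1/2}$. Adding its adjoint gives the claim.
\end{proof}

\subsection{Proof of Proposition \ref{prop:symmetries}}
By \eqref{eq:tits}, each $\sigma(s_j)$ has norm at most $3$ as an operator on $\ell_1^n$. So if $\ell(w)\le2r$, then the entries of $\sigma(w)-I$ have modulus at most $9^r+1$. Let $\overline W$ be the image of $\sigma(W)$ under reduction modulo $9^r+2$. It is a group of order at most $(9^r+2)^{n^2}$. Since $\sigma$ is faithful, a word of length at most $2r$ is trivial in $\overline W$ if and only if it is trivial in $W$.

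Let $A_j$ be the image of $s_j$ in the left regular representation of $\overline W$. These matrices are symmetries and satisfy (i). For $m\le2r$,
\[
 \tau(A_{j_1}\cdots A_{j_m})=\big\langle\lambda(s_{j_1}\cdots s_{j_m})\delta_1,\delta_1\big\rangle,
\]
since each side is $1$ if the word is trivial and $0$ otherwise. The cases $m=1,2$ show that $A$ is orthonormal. The case $m=2r$ shows that $\tau\big((\sum A_j\otimes c_j)^{2r}\big)$ is the value of the state $\langle\,\cdot\,\delta_1,\delta_1\rangle\otimes\tau$ at $(\sum\lambda(s_j)\otimes c_j)^{2r}$. Now (ii) follows from Lemma \ref{lem:khintchine}.\qed

\section{Proofs of Theorems \ref{thm:gap} and \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $y_1,\dots,y_n$ from Proposition \ref{prop:vectors} and put
\begin{equation}\label{eq:M}
 M_{jk}=1+\langle y_j,y_k\rangle.
\end{equation}
Then $M\succeq J$ and $M_{jj}\le1+K\log n$. Let $\Gamma$ be the graph in which distinct $j,k$ are adjacent if $M_{jk}\ne0$. Its clique number satisfies $\omega\le K\log^2n$. Let $A$ be the tuple given by Proposition \ref{prop:symmetries} for $\Gamma$ and $r=n$. Its size is $\exp(O(n^3))$.

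Item \eqref{it:H} is \eqref{eq:holevo}. If $A_j$ and $A_k$ do not commute, then $j,k$ are distinct and nonadjacent, so $M_{jk}=0$. Hence Lemma \ref{lem:schur} applies and gives item \eqref{it:NH}.

For item \eqref{it:MI}, observe that $\cM_A^{\otimes t}$ is the tracial model of the tuple
\[
 A_j^{(t)}=\sum_{i=1}^tI^{\otimes(i-1)}\otimes A_j\otimes I^{\otimes(t-i)}.
\]
For a unit vector $a$, the triangle inequality and Proposition \ref{prop:symmetries}(ii) with $c_j=a_j$ give
\[
 \|A^{(t)}(a)\|_{2n}\le t\,\|A(a)\|_{2n}\le2t\sqrt\omega.
\]
By Lemma \ref{lem:lower}, $\CMI(\cM_A^{\otimes t})\ge n^2/(80\,t^2\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The upper bound is contained in Proposition \ref{prop:chain}. For the lower bound, divide item \eqref{it:MI} of Theorem \ref{thm:main}, with $t=1$, by item \eqref{it:NH}.
\end{proof}

\section{Random Models}\label{sec:random}

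Here we prove Theorem \ref{thm:random}. Random matrices do not commute, so Lemma \ref{lem:schur} is of no help. Its place is taken by the observation that the block matrix $(A_kA_j)_{j,k}$ can be much smaller in norm than $(A_jA_k)_{j,k}$.

\subsection{Lifts from partial transposition}

\begin{lemma}\label{lem:pt}
Let $\cM_A$ be a tracial model with $n$ parameters and let $\kappa\ge0$. If
\[
 Q:=\big(\tau(A_jA_k)\big)_{j,k}\succeq\tfrac12I\qquad\text{and}\qquad(A_kA_j)_{j,k}\succeq-\kappa I,
\]
then $\CNH(\cM_A)\le4n(1+\kappa)$.
\end{lemma}

\begin{proof}
By the second hypothesis, $L^0_{jk}=A_jA_k+A_kA_j+\kappa\delta_{jk}I$ defines a moment lift of $A$. The tuple $X_j=\sum_k(Q^{-1})_{jk}A_k$ is unbiased. Since $Q$ is real and symmetric, $L=(Q^{-1}\otimes I)L^0(Q^{-1}\otimes I)$ is a moment lift of $X$. Its cost is
\[
 \sum_j\tau(L_{jj})=2\tr Q^{-1}+\kappa\tr Q^{-2}\le4n+4n\kappa.\qedhere
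\]
\end{proof}

We use the following form of \cite[Theorem II.13]{DS01}. Consider an $N\times n$ matrix, $N\ge n$, with independent real standard Gaussian entries, and let $u\ge0$. Its largest singular value exceeds $\sqrt N+\sqrt n+u$ with probability at most $e^{-u^2/2}$. Its smallest singular value is below $\sqrt N-\sqrt n-u$ with probability at most $e^{-u^2/2}$.

Let $G$ be distributed as the matrices $G_j$ of Theorem \ref{thm:random}. Treating real and imaginary parts separately gives
\begin{equation}\label{eq:tail}
 \mathbb P\big(\|G\|>\sqrt2\,(2+u/\sqrt n)\big)\le2e^{-u^2/2}.
\end{equation}
Integrating this tail bound, there is an absolute constant $K_0$ such that
\begin{equation}\label{eq:moments}
 \E\|G\|^{2p}\le K_0^p\qquad(1\le p\le n).
\end{equation}

The next lemma concerns a partially transposed Wishart matrix. Estimates of this type, proved by the moment method, are due to Aubrun \cite{Aub12} and Montanaro \cite{Mon13}. We include a proof for the parameters needed here.

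\begin{lemma}\label{lem:wishart}
For large $n$, the self-adjoint block matrix $Y=(G_kG_j^*)_{j,k=1}^n$ satisfies $\|Y\|\le e^3K_0\sqrt n$ with probability at least $1-1/n$.
\end{lemma}

\begin{proof}
Let $p$ be an even integer with $\log n\le p\le n$. Let $\zeta\in S_p$ be the cycle $i\mapsto i+1$, and let $c(\pi)$ be the number of cycles of $\pi\in S_p$. Writing out the entries,
\[
 \tr Y^p=\sum_{j,a,b}\ \prod_{i=1}^pG_{j_{\zeta(i)}}(a_i,b_i)\,\overline{G_{j_i}(a_{\zeta(i)},b_i)},
\]
where $j,a,b$ range over $\{1,\dots,n\}^p$. In Wick's formula, pairing the $i$-th unconjugated factor with the $\pi(i)$-th conjugated one forces $j_{\zeta(i)}=j_{\pi(i)}$, $a_i=a_{\zeta\pi(i)}$ and $b_i=b_{\pi(i)}$. Therefore
\begin{equation}\label{eq:wick}
 \E\tr Y^p=n^{-p}\sum_{\pi\in S_p}n^{c(\pi\zeta^{-1})+c(\zeta\pi)+c(\pi)}.
\end{equation}
The same computation for a single matrix, followed by the substitution $\pi\mapsto\pi^{-1}$, gives
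\begin{equation}\label{eq:wick1}
 n^p\,\E\tr(GG^*)^p=\sum_\pi n^{c(\zeta\pi)+c(\pi)}=\sum_\pi n^{c(\pi\zeta^{-1})+c(\pi)}.
\end{equation}

The function $p-c$ is subadditive on $S_p$, being the length with respect to transpositions. Since $\zeta^2=(\zeta\pi)(\pi^{-1}\zeta)$ has two cycles and $c(\pi^{-1}\zeta)=c(\pi\zeta^{-1})$, we get $c(\pi\zeta^{-1})+c(\zeta\pi)\le p+2$. So the summand in \eqref{eq:wick} is at most
\[
 n^{p/2+1}\cdot n^{(c(\zeta\pi)+c(\pi))/2}\cdot n^{(c(\pi\zeta^{-1})+c(\pi))/2}.
\]
The Cauchy--Schwarz inequality, \eqref{eq:wick1} and \eqref{eq:moments} now give
\[
 \E\|Y\|^p\le\E\tr Y^p\le n^{p/2+1}\,\E\tr(GG^*)^p\le n^{p/2+2}K_0^p.
\]
By Markov's inequality, the asserted bound fails with probability at most $n^2e^{-3p}\le1/n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:random}}
The matrices $A_j$ are traceless. We check that each of the following three events has probability tending to $1$.

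First, $Q\succeq\frac12I$; in particular $A$ is linearly independent. Indeed, $Q_{jk}=\frac1n\operatorname{Re}\tr(G_j^*G_k)$. So $Q=B^{\mathsf T}B/(2n^2)$ for a $2n^2\times n$ matrix $B$ of independent real standard Gaussians, and the bound on the smallest singular value applies with $u=\sqrt n$.

Second, $(A_kA_j)_{j,k}\succeq-e^3K_0\sqrt n\,I$. This block matrix is unitarily equivalent to $(G_kG_j^*)_{j,k}\oplus(G_k^*G_j)_{j,k}$, and each summand has the distribution of $Y$ in Lemma \ref{lem:wishart}.

Third, $\|A(a)\|\le12$ for all unit vectors $a$. For fixed $a$, the matrix $\sum a_jG_j$ is distributed as $G$. By \eqref{eq:tail} with $u=2\sqrt n$, we have $\|A(a)\|\le6$ for all $a\in\cN$, except with probability at most $2\cdot5^ne^{-2n}$. Then use \eqref{eq:net}.

When all three events occur, Lemma \ref{lem:pt} gives $\CNH(\cM_A)\le4n(1+e^3K_0\sqrt n)$, and Lemma \ref{lem:lower} gives $\CMI(\cM_A)\ge n^2/2880$.\qed

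\section{Applications}\label{sec:apps}

In Subsection \ref{ssec:exponents} the examples of Theorem \ref{thm:main} are combined with anticommuting and commuting symmetries to prove Corollary \ref{cor:exponents}. Subsection \ref{ssec:cube} restates the gap as a bound on a dilation constant.

\subsection{All pairs of exponents}\label{ssec:exponents}

\begin{prop}\label{prop:three}
There is an absolute constant $K$ such that, for all integers $m\ge2$ and $p,q\ge1$, there is a model with $n=mqp$ parameters for which $\CH=n$ and
\[
 q\le\frac{\CNH}{n}\le Kq\log m,\qquad\frac{mq}{K\log^2m}\le\frac{\CMI}{n}\le mq.
\]
\end{prop}

\begin{proof}
Let $y_1,\dots,y_m$, $\Gamma$ and $\omega$ be as in Section \ref{sec:proof}, with $m$ in place of $n$. Let $A_1,\dots,A_m$ be given by Proposition \ref{prop:symmetries} with $r=mq$. Choose pairwise anticommuting symmetries $E_1,\dots,E_q$ and an orthonormal tuple of diagonal symmetries $F_1,\dots,F_p$. The symmetries
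\[
 B_{jil}=A_j\otimes E_i\otimes F_l
\]
form an orthonormal $n$-tuple $B$. By \eqref{eq:holevo}, $\CH(\cM_B)=n$.

We first prove the upper bounds. Let $M$ be the $n\times n$ matrix whose entry at $\big((j,i,l),(j',i',l')\big)$ is $q\delta_{ii'}(1+\langle y_j,y_{j'}\rangle)$. If this entry is nonzero, then the corresponding symmetries commute. Also $M-J$ is the sum of the positive semidefinite kernels $q\delta_{ii'}-1$ and $q\delta_{ii'}\langle y_j,y_{j'}\rangle$. Lemma \ref{lem:schur} gives the bound on $\CNH$. To bound $\CMI$, choose $(j,i)$ uniformly at random and measure the $p$ commuting symmetries $B_{jil}$. Report $mq$ times the outcomes in the corresponding coordinates and $0$ in the others. This estimator has first moments $B$ and error $(mq)^2p=mq\,n$.

For the lower bounds, partition the parameters into blocks. The marginal of an estimator on a block is an estimator for the model with only those parameters. Similarly, an unbiased tuple and a moment lift restrict to each block. Hence each of $\CMI$ and $\CNH$ is at least the sum of its values on the blocks.

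Take first the $p$ blocks on which $l$ is constant. If $a=(a_{ji})$ is a unit vector, then $c_j=\sum_ia_{ji}E_i\otimes F_l$ satisfies $\sum_jc_j^2=I$. By Proposition \ref{prop:symmetries}(ii) and Lemma \ref{lem:lower}, each block has $\CMI\ge(mq)^2/(80\omega)$. Thus $\CMI(\cM_B)\ge n\,mq/(80\omega)$.

Take next the $mp$ blocks on which $(j,l)$ is constant. Each consists of $q$ pairwise anticommuting symmetries $B_1,\dots,B_q$. Let $X$ be unbiased for such a block, let $L$ be a moment lift of $X$, and put $Y=\sum_kX_kB_k$. Using first $L_{ik}=L_{ki}$ together with anticommutation, and then the positivity in \eqref{eq:lift},
\[
 \sum_i\tau(L_{ii})=\sum_{i,k}\tau(B_iL_{ik}B_k)\ge\tau(Y^*Y)\ge|\tau(Y)|^2=q^2.
\]
Thus $\CNH(\cM_B)\ge mpq^2=nq$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exponents}]
Necessity follows from $\CH\le\CNH\le\CMI\le n\,\CS\le n\,\CH$. For sufficiency, apply Proposition \ref{prop:three} with
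\[
 m=1+\lceil T^{\beta-\alpha}\rceil,\qquad q=\lceil T^\alpha\rceil,\qquad p=\lceil T^{1-\beta}\rceil,
\]
and let $T\to\infty$. Then $T\le n\le12T$, and the two ratios have the required growth.
\end{proof}

\subsection{The cube}\label{ssec:cube}
The minimal matrix convex set over $[-1,1]^n$ consists of the tuples that dilate to commuting self-adjoint contractions. It is contained in the set $\cR_n$ of all tuples $X$, of any size, that have a moment lift $L$ with $L_{jj}\preceq I$ for each $j$. This is a first-level free moment relaxation of the kind studied by Helton, Klep and McCullough \cite{HKM16}.

Let $\kappa_n$ be the infimum of the numbers $\kappa$ such that every $X\in\cR_n$ has a commuting dilation $T$ with $\|T_j\|\le\kappa$ for each $j$. Passer, Shalit and Solel \cite{PSS18} proved that every $n$-tuple of self-adjoint contractions has a commuting dilation with $\|T_j\|\le\sqrt n$. The existence of a moment lift improves this very little.

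\begin{cor}\label{cor:cube}
There is an absolute constant $K$ such that, for all $n\ge2$,
\[
 \frac{\sqrt n}{K\log^{3/2}n}\le\kappa_n\le\sqrt n.
\]
\end{cor}

\begin{proof}
If $X\in\cR_n$, then $X_j^2\preceq L_{jj}\preceq I$, so the upper bound follows from \cite{PSS18}.

For the lower bound, let $A$ and $M$ be as in the proof of Theorem \ref{thm:main}, and put $h=\max_jM_{jj}=O(\log n)$. By Lemma \ref{lem:schur}, $A/\sqrt h\in\cR_n$. Hence, for each $\kappa>\kappa_n$, the tuple $A$ has a commuting dilation with norms at most $\kappa\sqrt h$. The compression of its joint spectral measure is an estimator for $\cM_A$ with error at most $n\kappa^2h$. By item \eqref{it:MI} of Theorem \ref{thm:main} with $t=1$, we get $\kappa^2h\ge n/(K\log^2n)$.
\end{proof}

\end{document}
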